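\documentclass[aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,bm}
\def\eref#1{Eq.\ \eqref{#1}}
\def\n{\hat{\bf n}}
\def\p{\hat p}
\def\E{\mathbb{E}}
\def\M{\mathcal{M}}
\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}
\def\Tr{\mathop{\rm Tr}}

\begin{document}

\title{Probing isotropic circular polarization in a gravitational wave background\\
of discrete sources with pulsar timing arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconsider whether pulsar timing arrays can detect the circular polarization of a statistically
isotropic gravitational wave background. We show that the known negative answer, which rests on
two-point correlations, fails for a background of discrete sources. We calculate a parity-odd overlap
reduction function for three pulsars in closed form. We prove that the distribution of the timing data
determines the isotropic Stokes parameter $V$ of an arbitrary Poisson population if and only if the
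pulsar directions are not coplanar. We also find the scaling of the detection threshold. A uniform
array of $N$ pulsars detects the handedness of $K\gg1$ sources in one frequency bin if $K\ll N^{3/4}$,
even when no source is individually detectable. If the background also has a Gaussian part, no test
succeeds for $K\gg N^{3/4}$.
\end{abstract}

\maketitle

\section{Introduction}
Pulsar timing arrays (PTAs) have found evidence for a stochastic gravitational wave background (SGWB)
at nanohertz frequencies~\cite{NG}, whose most likely origin is a population of supermassive black hole
binaries. A net circular polarization of this background would signal parity violation. It can arise,
for example, in Chern-Simons gravity, where one helicity is amplified and the other is damped during
propagation~\cite{Yagi}.

Kato and Soda~\cite{KS} calculated the overlap reduction functions (ORFs) for the Stokes parameter $V$.
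They found that PTAs respond to its anisotropies but not to its isotropic part. Later analyses
confirmed this~\cite{BK}, also at finite pulsar distance~\cite{Zhou}. Two kinds of remedy have been
proposed. One is to measure the dipole, of relative size $10^{-3}$, induced by our peculiar
motion~\cite{Tasinato,Cruz}. The other is to add a new observable, such as
astrometry~\cite{Qin,Liang}, pulsar polarimetry~\cite{PPA}, or timing from a distant second
telescope~\cite{Xu}.

The result of \cite{KS} concerns the two-point function, which describes the data completely only for a
Gaussian background. A background of binaries instead has compound Poisson
statistics~\cite{Xue}. Its four-point function has been calculated as a probe of
non-Gaussianity~\cite{Kuntz} (see also \cite{Allen,Ciprini}), and its shot noise is known to produce
random anisotropies of $V$ even without parity violation~\cite{Valbusa}. In other fields, it is known
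that four-point functions can test parity~\cite{Cahn} and that non-Gaussianity can make a parameter
identifiable~\cite{Reiersol}. To our knowledge, these ideas have not been used to obtain the isotropic
$V$ mode from pulsar timing.

In this paper, we show that ordinary timing data do contain the isotropic $V$ mode of a population of
discrete sources. Three non-coplanar pulsars determine it in principle, whatever the number, luminosity
function and inclinations of the sources. For large uniform arrays, we construct a statistic which
detects the handedness, and we prove that its scaling with the numbers of pulsars and sources cannot be
improved when a fixed fraction of the background is Gaussian.

We proceed as follows. In Section \ref{sec:single}, we recall the response to a single source. In
Section \ref{sec:form}, we specify the background. In Section \ref{sec:orf}, we calculate the
parity-odd four-point ORF. In Section \ref{sec:ext}, we reconstruct the isotropic $V$ mode. In Section
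\ref{sec:det}, we give the detection threshold and compare it with the kinematic dipole method. We then
conclude. The longer derivations are collected in the Appendixes. We set $c=1$, and write $\E$ for the
ensemble average and $\langle\cdots\rangle$ for the average over the sky.

\section{Stokes parameters and response for a single source}\label{sec:single}
Let us take a monochromatic plane wave with propagation direction $\n$ and complex amplitudes
$B_+,B_\times$ in a right-handed triad $(\hat{\bf u},\hat{\bf v},\n)$. Following \cite{KS}, we define
\begin{equation}
B_{R,L}=\frac{B_+\mp iB_\times}{\sqrt2}\ ,\qquad I=|B_L|^2+|B_R|^2\ ,\qquad V=|B_L|^2-|B_R|^2\ .
\end{equation}
The two pattern functions of a pulsar in the direction $\p$ can be combined into
\begin{equation}
F(\n,\p)=F^++iF^\times=\frac{[\p\cdot(\hat{\bf u}+i\hat{\bf v})]^2}{2(1+\n\cdot\p)}\ ,\qquad
|F|=\frac{1-\n\cdot\p}{2}\ .\label{F}
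\end{equation}
For pulsars $a=1,\dots,N$ at distances $L_a$, we write $F_a=F(\n,\p_a)$ and $n_a=\n\cdot\p_a$. Up to an
overall sign, the complex amplitude of the redshift is
\begin{equation}
y_a=(1-e^{i\varphi_a})\,\zeta_a\ ,\qquad \zeta_a=\frac{F_aB_R+F_a^*B_L}{\sqrt2}\ ,\qquad
\varphi_a=2\pi fL_a(1+n_a)\ ,\label{y}
\end{equation}
where $\zeta_a$ is the Earth term. Note that $|\zeta_a|^2\le I$. The terms of $\zeta_a\zeta_b^*$ which
mix $B_R$ and $B_L$ add up to a real number. Hence, without any averaging,
\begin{equation}
2\Im(\zeta_a\zeta_b^*)=V g_{ab}(\n)\ ,\qquad
g_{ab}\equiv\Im(F_a^*F_b)=\frac{(\p_a\cdot\p_b-n_an_b)\ \n\cdot(\p_a\times\p_b)}{2(1+n_a)(1+n_b)}\ .
\label{g}
\end{equation}

\section{Formulation}\label{sec:form}
In this section, we define the background and explain why its two-point function misses the circular
polarization.

\subsection{Background of discrete sources}
We model the data in one frequency bin as
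\begin{equation}
z_a=z^{(0)}_a+\sum_{\rm sources}y_a\ ,\label{z}
\end{equation}
with the following assumptions.

(i) The sources form a Poisson process. Their mean number with Stokes parameters in $dI\,dV$ is an
arbitrary measure $d\mu$ on $I>0$, $|V|\le I$, with $\int I\,d\mu<\infty$. The number of sources may be
infinite. The direction $\n$ and the phases of $B_R$ and $B_L$ are independent and uniform.

(ii) The pulsar phases $\varphi_a$ of each source are independent and uniform. This is the usual limit
$fL_a\to\infty$. It follows from the Riemann-Lebesgue lemma whenever no nontrivial integer combination
of the vectors $L_a\p_a$ vanishes.

(iii) The term $z^{(0)}$ is circular Gaussian and independent of the sources. It consists of
uncorrelated pulsar noises with variances $\sigma_a^2$ and an isotropic Gaussian SGWB with intensity
$I_0\ge0$.

We define
\begin{equation}
\M_I=\int I\,d\mu\ ,\qquad \M_V=\int V\,d\mu\ ,\qquad \M_{IV}=\int IV\,d\mu\ ,\qquad
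I_{\rm tot}=I_0+\M_I\ ,
\end{equation}
where $\int I^2d\mu<\infty$ is assumed whenever $\M_{IV}$ appears. Each realization has shot noise, but
the ensemble is exactly isotropic. The quantity $\M_V$ is the $l=0$ circular polarization of the
population, to which the ORF of \cite{KS} does not respond.

Let $\nu(dy)$ be the mean number of sources with response vector in $dy$, and let $\nu_E(d\zeta)$ be
the same quantity for the Earth term. Both are invariant under a common change of phase. The
characteristic function of \eref{z} is then given by
\begin{equation}
\log\E\,e^{i\Re k^\dagger z}=-\frac14k^\dagger C_0k+\int\left[\cos(\Re k^\dagger y)-1\right]\nu(dy)\ ,
\label{LK}
\end{equation}
where $C_0$ is the covariance of $z^{(0)}$.

\subsection{Two-point function and mirror symmetry}
The function $g_{ab}$ is odd under reflection in the plane of $\p_a$ and $\p_b$, so
$\langle g_{ab}\rangle=0$. The Hellings-Downs matrix $H_{ab}=\langle F_aF_b^*\rangle$ is therefore real,
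and
\begin{equation}
\E\,z_az_b^*=\frac{I_{\rm tot}}2\left(H_{ab}+\frac13\delta_{ab}\right)+\sigma_a^2\delta_{ab}\ ,
\qquad \E\,z_az_b=0\ .\label{two}
\end{equation}
This is the result of \cite{KS}. It also shows that a circular polarization of the Gaussian part has no
effect on the distribution of $z$.

Let $\bar\mu$ denote the mirror population, obtained from $\mu$ by $V\to-V$. Complex conjugation of
\eref{y} amounts to $(B_R,B_L,\varphi_a)\to(B_L^*,B_R^*,-\varphi_a)$. Thus, for any array, the data
produced by $\bar\mu$ have the distribution of $z^*$.

Suppose now that all $\p_a$ lie in one plane. Reflecting $\n$ in this plane sends every $F_a$ to
$F_a^*$, in a suitable triad. Exchanging $B_R$ and $B_L$ then restores every $\zeta_a$. Hence, for a
coplanar array, $\mu$ and $\bar\mu$ give exactly the same distribution of data.

\section{Four-point overlap reduction function for circular polarization}\label{sec:orf}
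In this section, we calculate the lowest correlation which distinguishes $\mu$ from $\bar\mu$. By
\eref{two}, the disconnected part of $\E\,z_az_b^*z_cz_d^*$ is real. The connected part is
$\int y_ay_b^*y_cy_d^*\,\nu(dy)$. Averaging over the phases of $B_R$ and $B_L$, we find
\begin{equation}
4\,\zeta_a\zeta_b^*\zeta_c\zeta_d^*\ \to\ |B_R|^4F_aF_b^*F_cF_d^*+|B_L|^4F_a^*F_bF_c^*F_d
+4|B_RB_L|^2\Re(F_aF_c^*)\Re(F_bF_d^*)\ .
\end{equation}
The pulsar phases give the factor $1+\delta_{ab}+\delta_{ad}+\delta_{cb}+\delta_{cd}$, plus a term
which is present only for $\{a,c\}=\{b,d\}$, where the expression is real. Using
$|B_L|^4-|B_R|^4=IV$, we obtain
\begin{equation}
\Im\E\,z_az_b^*z_cz_d^*=\frac{\M_{IV}}4(1+\delta_{ab}+\delta_{ad}+\delta_{cb}+\delta_{cd})\,
\Gamma^V_{abcd}\ ,\qquad \Gamma^V_{abcd}\equiv\Im\langle F_a^*F_bF_c^*F_d\rangle\ .\label{four}
\end{equation}

For three pulsars, we have $\Gamma^V_{1233}=\frac14\langle g_{12}(1-n_3)^2\rangle$. Let $\xi$ be the
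angle between $\p_1$ and $\p_2$, and put ${\bf m}=\p_1\times\p_2$ and ${\bf e}=\p_1+\p_2$. The function
$g_{12}$ is odd under reflection along ${\bf m}$ and even under reflection along $\p_1-\p_2$. Therefore,
\begin{equation}
\langle g_{12}\,\n\rangle=\gamma_1(\xi)\,{\bf m}\ ,\qquad
\langle g_{12}\,\n\otimes\n\rangle=\gamma_2(\xi)\,({\bf m}\otimes{\bf e}+{\bf e}\otimes{\bf m})\ .
\end{equation}
In the frame $\p_1=(0,0,1)$, $\p_2=(\sin\xi,0,\cos\xi)$, the ORFs
$\Gamma^V_{lm}=-4\pi i\langle Y_{lm}g_{12}\rangle$ become $\Gamma^V_{11}=-\sqrt{6\pi}\,\gamma_1\sin\xi$
and $\Gamma^V_{22}=\sqrt{30\pi}\,\gamma_2\sin^2\xi$. These two integrals were evaluated in Sec.\ IV of
\cite{KS}, and they give
\begin{equation}
\gamma_1=\frac13+\frac{1-\cos\xi}{1+\cos\xi}\log\left(\sin\frac\xi2\right)\ ,\qquad
\gamma_2=\frac{\cos\xi-6\gamma_1}{6(1+\cos\xi)}\ .
\end{equation}
Thus, we arrive at
\begin{equation}
\E\left[|z_3|^2\Im(z_1z_2^*)\right]=\frac{\M_{IV}}4\ \p_3\cdot(\p_1\times\p_2)
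\left[\gamma_2(\xi)\,\p_3\cdot(\p_1+\p_2)-\gamma_1(\xi)\right]\ .\label{three}
\end{equation}
The geometrical factor is nonzero for almost every triple. The third pulsar supplies the direction
which an isotropic ensemble lacks: the sources which raise $|z_3|^2$ lie preferentially on one side of
the sky, and the pair $(1,2)$ responds to their circular polarization.

\section{Extraction of the isotropic circular polarization}\label{sec:ext}
Equation \eqref{three} measures $\M_{IV}$ rather than $\M_V$. In this section, we establish the
following statement about $\M_V$ itself.

{\it Under assumptions (i)--(iii), with $\mu$, $I_0$ and $\sigma_a$ all unknown, the distribution of $z$
determines $\M_V$ if and only if the pulsar directions do not lie in one plane.}

The necessity was shown in Section \ref{sec:form}. For the sufficiency, we keep three pulsars with
linearly independent directions and proceed in three steps.

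First, we remove the Gaussian part. Equation \eqref{LK} is a L\'evy-Khintchine representation. In such
a representation, the Gaussian covariance and the measure $\nu$ away from the origin are uniquely
determined by the distribution (\cite{Sato}, Theorem 8.1). Hence, $\nu$ is known.

Next, we remove the pulsar terms. We can write $1-e^{i\varphi}=2\cos\vartheta\,e^{i\vartheta}$ with
$\vartheta$ uniform in $(-\pi/2,\pi/2)$. Its moments are given by Cauchy's beta integral
(\cite{DLMF}, Eq.\ 5.12.5),
\begin{equation}
h(s,m)=\frac1\pi\int_{-\pi/2}^{\pi/2}(2\cos\vartheta)^se^{im\vartheta}d\vartheta
=\frac{\Gamma(1+s)}{\Gamma(1+\frac{s+m}2)\,\Gamma(1+\frac{s-m}2)}\ .
\end{equation}
For integers $m_a$ and $\Re s_a=2/3$, assumption (ii) gives
\begin{equation}
\int\prod_{a=1}^3|y_a|^{s_a}e^{im_a\arg y_a}\,\nu(dy)
=\prod_{a=1}^3h(s_a,m_a)\int\prod_{a=1}^3|\zeta_a|^{s_a}e^{im_a\arg\zeta_a}\,\nu_E(d\zeta)\ .
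\end{equation}
The integrals converge because $|\zeta_1\zeta_2\zeta_3|^{2/3}\le I$. Moreover, $h(s_a,m_a)\ne0$ because
$4/3\pm m_a/2$ is never an integer. We therefore know the Fourier transform, in the variables
$\log|\zeta_a|$ and $\arg\zeta_a$, of the finite measure $|\zeta_1\zeta_2\zeta_3|^{2/3}\nu_E$. Since
almost every source has $\zeta_1\zeta_2\zeta_3\ne0$, this determines $\nu_E$.

Finally, we extract $\M_V$ from $\nu_E$. By \eref{g}, each source satisfies
\begin{equation}
{\bf S}(\zeta)\equiv2\Im(\zeta_2\zeta_3^*,\ \zeta_3\zeta_1^*,\ \zeta_1\zeta_2^*)=V{\bf g}(\n)\ ,\qquad
{\bf g}\equiv(g_{23},g_{31},g_{12})\ .
\end{equation}
Linear functions of ${\bf S}$ average to zero, so we need a nonlinear one. We will find an open cone
$\mathcal C\subset\mathbb R^3$ such that
\begin{equation}
{\bf g}(\n)\in\mathcal C\ \text{ on a nonempty open set of }\n\ ,\qquad
{\bf g}(\n)\notin-\mathcal C\ \text{ for all }\n\ne-\p_a\ .\label{cone}
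\end{equation}
Given such a cone, define $\Psi({\bf S})=\pm|{\bf S}|$ for ${\bf S}\in\pm\mathcal C$ and $\Psi=0$
otherwise. Then $\Psi(V{\bf g})=V\Psi({\bf g})$ for every real $V$, and $\langle\Psi({\bf g})\rangle>0$.
Since $\n$ is independent of $V$, we get the reconstruction formula
\begin{equation}
\M_V=\frac1{\langle\Psi({\bf g})\rangle}\int\Psi({\bf S}(\zeta))\,\nu_E(d\zeta)\ .\label{rec}
\end{equation}

It remains to construct the cone. Suppose first that, for some labeling of the pulsars,
$\p_1\cdot\p_2\ne(\p_1\cdot\p_3)(\p_2\cdot\p_3)$. Then \eref{g} shows that $g_{12}\ne0$ at $\n=\p_3$.
Exchanging the labels 1 and 2 if necessary, we have $g_{12}>0$ on a cap $|F_3|<\epsilon$ around $\p_3$.
We choose $\mathcal C=\{|S_1|+|S_2|<\epsilon S_3\}$. At $\n=\p_3$ we have $F_3=0$, so
${\bf g}\in\mathcal C$ there and nearby. The vector ${\bf g}$ is the cross product of $(F_a^+)$ and
$(F_a^\times)$, which implies
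\begin{equation}
g_{23}F_1+g_{31}F_2+g_{12}F_3=0\ .
\end{equation}
If ${\bf g}\in-\mathcal C$, this identity gives $|g_{12}F_3|\le|g_{23}|+|g_{31}|<\epsilon|g_{12}|$. Then
$\n$ lies in the cap and $g_{12}>0$, which is a contradiction. This proves \eref{cone}.

If no such labeling exists, we have $(\p_1\cdot\p_2)[1-(\p_2\cdot\p_3)^2]=0$ and its permutations, so
the three directions are orthonormal. Taking them right-handed, we obtain
\begin{equation}
{\bf g}=-\frac{n_1n_2n_3}{2(1+n_1)(1+n_2)(1+n_3)}\,(1+n_1,\ 1+n_2,\ 1+n_3)\ .
\end{equation}
The line through $(-1,-1,-1)$ with direction $(1,1,4)$ is tangent to the unit sphere at
$\n_*=(-2,-2,1)/3$, and so meets it nowhere else. Let $\mathcal C$ be a narrow cone around $-(1,1,4)$.
By compactness, ${\bf g}\in\pm\mathcal C$ forces $\n$ to be close to $\n_*$. There $n_1n_2n_3>0$, which
excludes ${\bf g}\in-\mathcal C$. Since ${\bf g}(\n_*)\in\mathcal C$, \eref{cone} holds again, and the
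proof is complete.

\section{Detectability with a large array}\label{sec:det}
Equation \eqref{rec} uses the exact distribution of the data. In this section, we ask what can be
detected in a finite number $N_f$ of independent bins with the same statistics.

We consider $K\ge1$ sources per bin on average. Each has Stokes parameters $(I,V)=(I',V')/K$, where
$(I',V')$ has a fixed bounded distribution with $\E\,I'V'\ne0$. Thus, $\M_I$ and $\M_V$ are fixed, while
$\M_{IV}\propto1/K$. We test this population $\mu$ against the symmetric population $(\mu+\bar\mu)/2$.
The noise satisfies $\sigma_a\le\sigma$. We call the array uniform if, for a fixed $\rho>0$, there are
weights $w_a$ and an integer $t$ with
\begin{equation}
w_a\ge\rho/N\ ,\qquad t\ge\rho\sqrt N\ ,\qquad
\sum_aw_aP(\p_a)=\langle P\rangle\ \text{ for all polynomials $P$ of degree}\le t\ .\label{unif}
\end{equation}
Such arrays exist, because rules with $w_a=1/N$ exist for all $N$ above a constant times
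$t^2$~\cite{BRV}. Below, $C$ denotes constants which depend only on $\rho$, $\sigma$, $I_0$ and the
distribution of $(I',V')$.

We use the harmonic expansion of the pattern function~\cite{Gair,BK},
\begin{equation}
F(\n,\p)=\sum_{l\ge2}\sum_mc_l\,\mathcal Y_{lm}(\p)R_{lm}(\n)\ ,\qquad
c_l=\sqrt{\frac{(l-2)!}{(l+2)!}}\ .\label{harm}
\end{equation}
Here, $\mathcal Y_{lm}$ are real spherical harmonics and $R_{lm}$ are the associated harmonics of spin
weight two, both orthonormal under $\langle\cdots\rangle$. We keep $l\le\Lambda$ with $\Lambda\ge3$, so
that $R(\n)$ is a vector with $D=(\Lambda+1)^2-4$ components. For directions separated by an angle
$\theta$, the addition theorem reads
\begin{equation}
|R^\dagger(\n)R(\n')|=|k_+|\ ,\qquad|R^T(\n)R(\n')|=|k_-|\ ,\qquad
k_\pm(\theta)=\sum_{l=2}^\Lambda(2l+1)\,d^l_{2,\pm2}(\theta)\ ,\label{add}
\end{equation}
where $d^l_{mm'}$ are the Wigner functions. In particular, $R^\dagger R=D$ and $R^TR=0$. With the real
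matrix $A_{lm,a}=w_a\mathcal Y_{lm}(\p_a)/c_l$, we define two sky maps and a statistic,
\begin{equation}
X_R(\n)=\frac{R^\dagger Az}{\sqrt D}\ ,\qquad X_L(\n)=\frac{R^TAz}{\sqrt D}\ ,\qquad
T=\left\langle|X_L|^4-|X_R|^4\right\rangle\ .\label{T}
\end{equation}
The two maps always have the same power, $\langle|X_{R,L}|^2\rangle=|Az|^2/D$. However, a left-handed
source makes a sharper peak in $X_L$ than in $X_R$, and $T$ measures this difference. Since $T$ is odd
under $z\to z^*$, its distribution is symmetric about zero for any symmetric population.

Let SNR be the mean of $T$ for the population $\mu$, divided by the larger of its standard deviations
under the two hypotheses. We have obtained the following results.

{\it For every sufficiently large uniform array and every $K\ge1$, the cutoff $\Lambda$ can be chosen
so that $\E\,T$ has the sign of $\M_{IV}$ and}
\begin{equation}
{\rm SNR}^2\ge\frac1C\min\left(K,\ \frac{N^{3/2}}{K^2}\right)\ .\label{lower}
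\end{equation}
{\it Conversely, if $I_0>0$, the false alarm and false dismissal probabilities of every test on a
uniform array satisfy}
\begin{equation}
P_{\rm FA}+P_{\rm FD}\ge1-C\,\frac{\sqrt{N_f}\,N^{3/4}}K\ .\label{upper}
\end{equation}
The derivations are given in Appendixes \ref{app:A} and \ref{app:B}.

Let us average $T$ over the bins and set the threshold at half its mean. By Chebyshev's inequality,
each error probability is then at most $4/(N_f\,{\rm SNR}^2)$. Hence, provided that $N_fK\gg1$ and
$I_0>0$, the boundary of detectability lies at
\begin{equation}
K\sim\sqrt{N_f}\,N^{3/4}\ .
\end{equation}
On the other hand, \eref{lev} shows that the squared matched-filter signal-to-noise ratio of the Earth
term of any one source, against the covariance \eqref{two}, is at most $C\sqrt N/K$. For
$N^{1/2}\ll K\ll N^{3/4}$, a single bin therefore reveals the handedness although every source is
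buried.

The coefficient is explicit if we let $N\to\infty$ at fixed $\Lambda$ and then take $K$ large:
\begin{equation}
{\rm SNR}\simeq\sqrt{\frac{\mathcal J_\Lambda}8}\ \frac{|\M_{IV}|}{I_{\rm tot}^2}\ ,\qquad
\mathcal J_\Lambda\equiv\langle k_+^4-k_-^4\rangle\ ,\qquad
\mathcal J_3=\int_0^1s^8\left[(42s-30)^4-(42s-40)^4\right]ds=\frac{58240}{99}\ .\label{dense}
\end{equation}
As an example, take $I_0=0$ and randomly oriented circular binaries of equal intrinsic amplitude, with
a common birefringence, $|B_{L,R}|^2\propto e^{\pm\chi}(1\pm\cos\iota)^4$. The degree of polarization is
$\Pi=\M_V/\M_I=\tanh\chi$, and $\M_{IV}/\M_I^2=25\Pi/(9K)$. With $l=2,3$ alone, \eref{dense} gives
${\rm SNR}\simeq24|\Pi|/K$ per bin.

We next compare this with the kinematic dipole method. There the degree of polarization of a Gaussian
background is modulated as $\Pi(1+\beta_V\cos\theta)$, where $|\beta_V|=4.1\times10^{-3}$ for the
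benchmark of \cite{Cruz}. Belgacem and Kamionkowski~\cite{BK} found that the information on a $V$
dipole grows logarithmically for an idealized uniform array. In Appendix \ref{app:C}, we extend this to
a bound for any positions and noises of $N\ge2$ pulsars. To leading order in $\beta_V$, the Fisher
signal-to-noise ratio per bin obeys
\begin{equation}
{\rm SNR}_{\rm kin}^2\le\frac43\beta_V^2\Pi^2\log\frac{4eN}5\ .\label{kin}
\end{equation}
Thus, ${\rm SNR}_{\rm kin}\le0.015|\Pi|$ for $N\le10^4$. This limit comes from the variance of the
background itself, which the weak-signal forecasts of \cite{Cruz} leave out. In our example, the
limiting formula \eqref{dense} with $\Lambda=3$ already exceeds it up to $K\approx1500$.

\section{Conclusion}
We have examined the isotropic circular polarization of an SGWB made of discrete sources. It drops out
of the two-point function, but three non-coplanar pulsars determine it through the full distribution of
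their data. A uniform array detects the handedness for $K\ll\sqrt{N_f}N^{3/4}$ and $N_fK\gg1$, and this
scaling is optimal when the background has a Gaussian part. The conclusion of \cite{KS} is recovered as
$K\to\infty$ and remains valid for a Gaussian cosmological background.

We have assumed monochromatic sources, independent frequency bins and Gaussian noise, and we have not
optimized the constants in Eqs.\ \eqref{lower} and \eqref{upper}. A forecast for an existing array would
also require its sky coverage, its timing model and a realistic luminosity function.

\appendix

\section{Signal-to-noise ratio of the quartic statistic}\label{app:A}
In this Appendix, we derive Eqs.\ \eqref{lower} and \eqref{dense}. We denote the operator norm by
$\|\cdot\|$ and the Hilbert-Schmidt norm by $\|\cdot\|_2$. For any matrix $M$, the vector
$e=(e^{i\varphi_a})$ satisfies
\begin{equation}
\E\,|Me|^{2k}\le k!\,\|M\|_2^{2k}\ .\label{st}
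\end{equation}
For one row this follows from the multinomial expansion, and the general case follows from Minkowski's
inequality.

First, we show that there is a $\Lambda_0\ge3$ such that
\begin{equation}
\mathcal J_\Lambda\ge D^3/5\qquad\text{for }\Lambda\ge\Lambda_0\ .\label{Jlow}
\end{equation}
Put $u=2\sqrt D\sin(\theta/2)$ and $r_\pm=k_\pm/D$, with $r_\pm=0$ for $u>2\sqrt D$. Then
$|r_\pm|\le1$ and $\langle\cdots\rangle=(2D)^{-1}\int\cdots u\,du$. The orthogonality of the Wigner
functions gives $\int r_\pm^2u\,du=2$. By the Mehler-Heine formula (\cite{Szego}, Theorem 8.1.1),
$d^l_{2,\pm2}(x/l)\to J_{2\mp2}(x)$ uniformly for bounded $x$. Hence, pointwise,
\begin{equation}
r_\pm(u)\to j_\pm(u)=2\int_0^1J_{2\mp2}(su)\,s\,ds\ .
\end{equation}
Plancherel's theorem for the Hankel transform gives $\int j_\pm^2u\,du=2$. Since the norms agree, the
convergence holds in $L^2$, and then in $L^4$ by boundedness. From $J_0(x)\ge1-x^2/4$ we get
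$j_+\ge1-u^2/8$, so $\int j_+^4u\,du\ge4/5$. Landau's bound $|J_m|\le0.675\,m^{-1/3}$~\cite{Landau}
gives $|j_-|<0.43$, so $\int j_-^4u\,du<0.37$. Therefore, $\lim\mathcal J_\Lambda/D^3>0.21$.

Next, we control the effect of the finite array. Put $\delta=D/t$ and assume $\delta\le1$, so that
$2\Lambda\le t$. We write $|x|_w^2=\sum_aw_a|x_a|^2$. Applying \eref{unif} to the square of
$\sum_{l\le t/2}(2l+1)P_l(\p\cdot\p_a)$, we find $w_a\le4/t^2$. The $\mathcal Y_{lm}$ with $l\le\Lambda$
are orthonormal for the weights $w_a$, and $1/c_l\le D$. Bessel's inequality then gives
\begin{equation}
|Ax|\le D|x|_w\ ,\qquad\|A\|\le2\delta\ .\label{Anorm}
\end{equation}
Let $q=\lfloor t/2\rfloor-1$ and $G=F|F|^q$. From \eref{F}, the function
\begin{equation}
F-G=\frac14[\p\cdot(\hat{\bf u}+i\hat{\bf v})]^2\sum_{j=0}^{q-1}|F|^j
\end{equation}
is a polynomial in $\p$ of degree $q+1\le t/2$. The functions $|G|$ and $|G|^2$ are polynomials of
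degree at most $t$. Their averages over $\n$, over $\p$, or over the weighted pulsars are therefore all
equal to
\begin{equation}
\langle|G|\rangle=\frac1{q+2}\le\frac2t\ ,\qquad\langle|G|^2\rangle=\frac1{2q+3}\le\frac1t\ .\label{G}
\end{equation}
We regard $F$ and $G$ as vectors with components $F_a$ and $G_a$ when a matrix acts on them. The rule
\eqref{unif} is exact for $(F-G)\mathcal Y_{lm}$, so
\begin{equation}
(AF-R)_{lm}=(AG)_{lm}-\langle\mathcal Y_{lm}G\rangle_{\p}/c_l\ ,\qquad|AF-R|\le2\sqrt{\delta D}\ .
\label{alias}
\end{equation}
For a unit vector $v$, the polynomial $P=\sum v_{lm}^*\mathcal Y_{lm}/c_l$ has norm at most $D$, and
$v^\dagger(AF-R)=\sum_aw_aP(\p_a)G_a-\langle PG\rangle_{\p}$. By Schur's test and the first relation in
\eref{G}, each of the two terms has root mean square at most $2\delta$ over $\n$. Hence,
$\|AHA^T\|\le(1+4\delta)^2$. With Eqs.\ \eqref{two} and \eqref{Anorm}, the covariance $\Sigma$ of $Az$
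satisfies
\begin{equation}
\|\Sigma\|\le C\ .\label{Sig}
\end{equation}
For one source, we write $Ay=x+\eta$ with $x=(B_RR+B_LR^*)/\sqrt2$. We use \eref{alias} for the Earth
term and Eqs.\ \eqref{st} and \eqref{Anorm} for the pulsar term. This yields
\begin{equation}
|x|^2=DI/2\ ,\qquad(\E\,|\eta|^8)^{1/8}\le C\sqrt{\delta DI}\ .\label{eta}
\end{equation}

We can now calculate the mean, regarding $T$ as a function of $Az$. The disconnected terms cancel
between $X_L$ and $X_R$ because $\Sigma$ is real, so $\E\,T=\int T(Ay)\,\nu(dy)$. By \eref{add}, the
phase average of $T(x)$ is $IV\mathcal J_\Lambda/(4D^2)$. Either map $X$ formed from a vector $v$
satisfies $|X|\le|v|$ and $\langle|X|^2\rangle=|v|^2/D$, and hence
$\langle|X|^4\rangle\le|v|^4/D$. The triangle inequality in $L^4$ gives
$|T(x+\eta)-T(x)|\le8(|x|+|\eta|)^3|\eta|/D$. Using \eref{eta} and $I\le C/K$, we obtain
\begin{equation}
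\left|\E\,T-\frac{\M_{IV}\mathcal J_\Lambda}{4D^2}\right|\le C\sqrt\delta\,\frac DK\ .\label{mean}
\end{equation}
By \eref{Jlow}, there is a constant $0<\delta_0\le1$ such that $\E\,T$ has the sign of $\M_{IV}$ and
$|\E\,T|\ge D/(CK)$ whenever $\Lambda\ge\Lambda_0$ and $\delta\le\delta_0$. Let $D_0$ be the value of
$D$ at $\Lambda_0$. We choose the largest $\Lambda$ with
\begin{equation}
D\le\min(\delta_0t,\ D_0K)\ .\label{choice}
\end{equation}
For large $N$ we have $\Lambda\ge\Lambda_0$, and $D$ is at least half of the right-hand side. For large
$K$, this choice has the known scaling $\Lambda\sim N^{1/4}$ of the multipole at which the pulsar terms
take over~\cite{Cusin}.

Finally, we bound the variance under either hypothesis. Let $X$ be either map and
$U(z)=\langle|X|^4\rangle$. The Poincar\'e inequalities for Gaussian vectors and for Poisson processes
(\cite{Last}, Theorem 18.7), applied to the two independent parts of $z$, give
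\begin{equation}
{\rm Var}\,U\le\E\,|\nabla U(z)\cdot z'|^2+\int\E\,|U(z+y)-U(z)|^2\,\nu(dy)\ ,\label{poin}
\end{equation}
where $z'$ is an independent copy of $z^{(0)}$. Writing $X_y$ for the map formed from $Ay$, we have
\begin{equation}
U(z+y)-U(z)=4\Re\langle|X|^2X^*X_y\rangle+\mathcal R\ ,\qquad
|\mathcal R|\le C\langle|X|^2|X_y|^2+|X_y|^4\rangle\ .
\end{equation}
We need the bound $\E\,|X(\n)|^6\le C$. The variance of $X(\n)$ is bounded by \eref{Sig}, so it
suffices to bound the cumulants $\int|X_y(\n)|^{2j}\nu(dy)$ for $j=2,3$. The Earth part of $X_y$ is at
most $3\sqrt{DI}\le C$ by \eref{choice}, and its square has a bounded integral because
$\|AHA^T\|\le C$. The pulsar part has $2j$-th moment at most $CK^{-j}$ by Eqs.\ \eqref{st} and
\eqref{Anorm}. As $\nu$ has total mass $K$, both contributions are bounded.

The linear term has the form $4\Re v^\dagger Ay$, where $|v|^2\le\langle|X|^6\rangle/D$ by Bessel's
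inequality. Together with the Gaussian term in \eref{poin}, it contributes at most $C\|\Sigma\|/D$. For
the remainder, the Cauchy-Schwarz inequality gives
$\langle|X|^2|X_y|^2\rangle^2\le\langle|X_y|^2\rangle\langle|X|^4|X_y|^2\rangle$. Then, by \eref{eta},
\begin{equation}
\int\E\,|\mathcal R|^2\nu(dy)\le\frac C{D^2}\int\left(|Ay|^4+|Ay|^8\right)\nu(dy)
\le C\left(\frac1K+\frac{D^2}{K^3}\right)\le\frac CD\ .
\end{equation}
Thus, ${\rm Var}\,T\le C/D$ and ${\rm SNR}^2\ge D^3/(CK^2)$. With \eref{choice}, this is \eref{lower}.

If $N\to\infty$ at fixed $\Lambda$, then $\delta\to0$ and the error in \eref{mean} vanishes. For
$K\to\infty$, the moments of $Az$ tend to those of a Gaussian vector with covariance $I_{\rm tot}/2$.
Unit circular Gaussian variables with correlation $r$ satisfy
${\rm Cov}(|X|^4,|X'|^4)=16|r|^2+4|r|^4$. Since $\langle k_+^2\rangle=\langle k_-^2\rangle$, we get
${\rm Var}\,T\to8(I_{\rm tot}/2)^4\mathcal J_\Lambda/D^4$, which gives \eref{dense}.

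\section{Limit on arbitrary tests}\label{app:B}
In this Appendix, we derive \eref{upper}. We may assume that $N^{3/4}/K$ is smaller than a fixed
constant, since the inequality is otherwise trivial.

First, we show that $W=(H+1)^{-1}$ satisfies
\begin{equation}
F^\dagger WF\le C\sqrt N\ \text{ for all }\n\ ,\qquad
\Tr\,(WH)^2\le\Tr WH=\langle F^\dagger WF\rangle\le C\sqrt N\ .\label{lev}
\end{equation}
This is trivial for bounded $N$, so let $t\ge4$. We have $H=\Phi\Phi^T$, where
$\Phi_{a,lm}=c_l\mathcal Y_{lm}(\p_a)$ includes all $l\ge2$. Any decomposition $F=\Phi\alpha+F_>$ gives
$F^\dagger WF\le|\alpha|^2+|F_>|^2$. We truncate \eref{harm} at $l_*=\lfloor\sqrt t\rfloor$, so that
$|\alpha|^2\le(l_*+1)^2$ and $\langle|F_>|^2\rangle_{\p}=1/[l_*(l_*+2)]$. The function $F_>-G$ is a
polynomial of degree at most $t/2$, whose discrete and continuous norms agree. Hence, \eref{G} gives
$|F_>|_w\le2/\sqrt t+1/l_*$, and so $|F_>|^2\le CN/t$. Since $w_a\le4/t^2$ implies $t\le2\sqrt N$,
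\eref{lev} follows.

Next, we interpolate between the hypotheses. Let $\bar\nu$ be the measure belonging to $\bar\mu$, and
put $\nu_-=(\nu-\bar\nu)/2$ and $\nu_\tau=(\nu+\bar\nu)/2+\tau\nu_-$ for $0\le\tau\le1$. With
$\kappa=I_0/6$, we have $C_0\ge\kappa W^{-1}$. The density of $z$ is therefore a convolution
$p_\tau=\phi*Q_\tau$, where $\phi$ is the Gaussian density with covariance $\kappa W^{-1}$ and $Q_\tau$
is the distribution of everything else. Since $\nu_-$ has zero total mass,
$\partial_\tau p_\tau=(\nu_-*\phi)*Q_\tau$. By the Cauchy-Schwarz inequality, the Fisher information
on $\tau$ satisfies
\begin{equation}
\mathcal F=\int\frac{(\partial_\tau p_\tau)^2}{p_\tau}\le\int\frac{(\nu_-*\phi)^2}\phi
=\iint e^{2\Re y^\dagger Wy'/\kappa}\,\nu_-(dy)\nu_-(dy')
=\sum_{k\ge0}\frac{\iint|y^\dagger Wy'|^{2k}\,\nu_-(dy)\nu_-(dy')}{(k!)^2\kappa^{2k}}\ .
\label{series}
\end{equation}
The Gaussian integral is the standard one of the second moment method~\cite{Ingster}, and in the last
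step we averaged over the common phase of $y$. The term $k=0$ vanishes. The term $k=1$ vanishes
because $\nu$ and $\bar\nu$ give the same two-point function.

The integral for $k=2$ is the squared norm of the tensor \eqref{four}, with each index contracted by
$W$. Since $W$ is real, taking the imaginary part does not increase this norm. Write $F'=F(\n')$ and
average over both directions. The term without a Kronecker delta, and each of the four other terms,
then have squared norms at most $\M_{IV}^2$ times
\begin{equation}
\langle|F^\dagger WF'|^4\rangle\le CN\Tr\,(WH)^2\ ,\qquad
\Big\langle|F^\dagger WF'|^2\sum_{a,b}W_{ab}^2|F_a|^2|F_b'|^2\Big\rangle\le N\Tr\,(WH)^2\ ,
\end{equation}
respectively. By \eref{lev}, the term $k=2$ is at most $CN^{3/2}/K^2$.

For $k\ge3$, we split $y^\dagger Wy'$ according to its dependence on the pulsar phases. The constant
part is $\zeta^\dagger W\zeta'$. The linear parts have coefficient vectors such as
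$\zeta_a^*(W\zeta')_a$, and the bilinear part has the matrix $\zeta_a^*W_{ab}\zeta_b'$. From
$|\zeta_a|^2\le C/K$, $\zeta^\dagger W\zeta\le C\sqrt N/K$ and $0\le W\le1$, all of them have Euclidean
or Hilbert-Schmidt norm at most $C\sqrt N/K$. Applying \eref{st} to the two sets of phases in turn, we
obtain
\begin{equation}
\E\,|y^\dagger Wy'|^{2k}\le(k!)^2\,(C\sqrt N/K)^{2k}\ .
\end{equation}
The total variation of $\nu_-$ is at most $K$. The terms $k\ge3$ in \eref{series} are thus bounded by
a geometric series with sum at most $CN^3/K^4$. Altogether, $\mathcal F\le CN^{3/2}/K^2$ for all
$\tau$.

For $N_f$ bins, the information is $N_f\mathcal F$. The total variation distance between $\tau=0$ and
$\tau=1$ is therefore at most $\frac12\int_0^1\sqrt{N_f\mathcal F}\,d\tau$. This distance bounds
$1-P_{\rm FA}-P_{\rm FD}$ for every test, which proves \eref{upper}.

\section{Information in the kinematic dipole}\label{app:C}
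In this Appendix, we derive \eref{kin}. We normalize the data as $z=\Phi\alpha+z'$, where $z'$ contains
the noise and the pulsar terms, whose covariance does not depend on $V$. The covariance of $\alpha$ is
$1+\Pi\mathcal K$, where
\begin{equation}
\mathcal K=\frac{\beta_V}2\left\langle\cos\theta\,(R^*R^T-RR^\dagger)\right\rangle
\end{equation}
and all $l\ge2$ are kept. This operator is diagonal in $l$, with eigenvalues $2m\beta_V/[l(l+1)]$ for
$|m|\le l$~\cite{BK}. The intensity dipole affects the information on $\Pi$ only at higher order in
$\beta_V$. Let $C_z$ be the covariance of the data at $\beta_V=0$. Then
$\mathcal P=\Phi^TC_z^{-1}\Phi$ satisfies $0\le\mathcal P\le1$ and has rank at most $N$. The Fisher
information is $\Tr\,(\mathcal{PK})^2\le\Tr\mathcal{PK}^2$, which cannot exceed the sum of the $N$
largest eigenvalues of $\mathcal K^2$. For any $l_*\ge1$, this sum is at most
\begin{equation}
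\beta_V^2\left[\frac43\sum_{l=2}^{l_*}\left(\frac1l+\frac1{l+1}\right)+\frac{4N}{(l_*+2)^2}\right]
\le\frac43\beta_V^2\left[\log\frac{4(l_*+1)^2}{15}+\frac{3N}{(l_*+2)^2}\right]\ ,
\end{equation}
where we used $1/l\le\log[(2l+1)/(2l-1)]$. Choosing $l_*+1=\lfloor\sqrt{3N}\rfloor$, we reach
\eref{kin}.

\begin{thebibliography}{99}
\bibitem{NG} G.~Agazie {\it et al.}, Astrophys.\ J.\ Lett.\ {\bf 951}, L8 (2023).
\bibitem{Yagi} K.~Yagi and H.~Yang, arXiv:1712.00682.
\bibitem{KS} R.~Kato and J.~Soda, Phys.\ Rev.\ D {\bf 93}, 062003 (2016), arXiv:1512.09139.
\bibitem{BK} E.~Belgacem and M.~Kamionkowski, arXiv:2004.05480.
\bibitem{Zhou} K.~Zhou and J.~Li, arXiv:2611.05219.
\bibitem{Tasinato} G.~Tasinato, arXiv:2309.00403.
\bibitem{Cruz} N.~M.~Jim\'enez Cruz, A.~Malhotra, G.~Tasinato and I.~Zavala,
Phys.\ Rev.\ D {\bf 110}, 103505 (2024), arXiv:2406.04957.
\bibitem{Qin} W.~Qin, K.~K.~Boddy, M.~Kamionkowski and L.~Dai, Phys.\ Rev.\ D {\bf 99}, 063002 (2019).
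\bibitem{Liang} Q.~Liang, M.-X.~Lin, M.~Trodden and S.~S.~C.~Wong, arXiv:2309.16666.
\bibitem{PPA} {\it Detecting Parity-Violating Gravitational Wave Backgrounds with Pulsar Polarization
Arrays}, arXiv:2511.07956.
\bibitem{Xu} B.~Xu, H.~Jiang, R.-G.~Cai, M.~Sasaki and Y.-L.~Zhang, arXiv:2604.08141.
\bibitem{Xue} X.~Xue, Z.~Pan and L.~Dai, arXiv:2409.19516.
\bibitem{Kuntz} A.~Kuntz, C.~Smarra and M.~Vaglio, arXiv:2603.12311.
\bibitem{Allen} B.~Allen, Phys.\ Rev.\ D {\bf 107}, 043018 (2023).
\bibitem{Ciprini} M.~Ciprini, M.~L.~Marcelli and G.~Tasinato, arXiv:2603.15514.
\bibitem{Valbusa} L.~Valbusa Dall'Armi, A.~Nishizawa, A.~Ricciardone and S.~Matarrese, arXiv:2301.08205.
\bibitem{Cahn} R.~N.~Cahn, Z.~Slepian and J.~Hou, Phys.\ Rev.\ Lett.\ {\bf 130}, 201002 (2023).
\bibitem{Reiersol} O.~Reiers{\o}l, Econometrica {\bf 18}, 375 (1950).
\bibitem{Sato} K.~Sato, {\it L\'evy Processes and Infinitely Divisible Distributions}
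(Cambridge University Press, 1999).
\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov.
\bibitem{BRV} A.~Bondarenko, D.~Radchenko and M.~Viazovska, Ann.\ Math.\ {\bf 178}, 443 (2013).
\bibitem{Gair} J.~Gair, J.~D.~Romano, S.~Taylor and C.~M.~F.~Mingarelli,
Phys.\ Rev.\ D {\bf 90}, 082001 (2014).
\bibitem{Szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed.\ (American Mathematical Society, 1975).
\bibitem{Landau} L.~J.~Landau, J.\ London Math.\ Soc.\ {\bf 61}, 197 (2000).
\bibitem{Cusin} G.~Cusin and C.~Pitrou, arXiv:2612.36940.
\bibitem{Last} G.~Last and M.~Penrose, {\it Lectures on the Poisson Process}
(Cambridge University Press, 2017).
\bibitem{Ingster} Yu.~I.~Ingster and I.~A.~Suslina, {\it Nonparametric Goodness-of-Fit Testing Under
Gaussian Models} (Springer, 2003).
\end{thebibliography}

\end{document}
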